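\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\D{{\mathcal D}_\sigma}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Simultaneous approximation on arbitrary domains]{Simultaneous approximation of divergence-free fields on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every domain in $\R^d$ the divergence-free test functions are dense in $H^1_{0,\sigma}\cap L^r$ for all $2\le r<\infty$; the case $r=d$ settles a problem that goes back to Lions and Masuda. More generally, they are dense in $W^{1,q}_{0,\sigma}\cap L^r_\sigma$ on every domain if and only if $r\ge q$ or $r\le d/(d-1)$. The main tool is a solution of the divergence equation that respects a pointwise Sobolev majorant. As an application, we prove the energy equality for the critical and supercritical convective Brinkman--Forchheimer equations on arbitrary domains in any dimension.
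\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine when a vector field that can be approximated by divergence-free test functions in a Sobolev norm, and also in a Lebesgue norm, can be approximated in both norms at once. We assume nothing about the domain: $\Omega$ is any connected open subset of $\R^d$, $d\ge2$, bounded or not.

Let
$$
\D(\Omega):=\{\varphi\in[C_c^\infty(\Omega)]^d:\ \dv\varphi=0\},
$$
and for $1<q<\infty$ and $1\le r<\infty$ let $W^{1,q}_{0,\sigma}(\Omega)$ and $L^r_\sigma(\Omega)$ be its closures in $W^{1,q}$ and in $L^r$; we write $H^1_{0,\sigma}=W^{1,2}_{0,\sigma}$. The question is whether
\begin{equation}\label{question}
\D(\Omega)\quad\mbox{is dense in}\quad W^{1,q}_{0,\sigma}(\Omega)\cap L^r_\sigma(\Omega).
\end{equation}
Without the divergence constraint this would be easy. If $r\ge q$, say, one takes approximations that converge in $W^{1,q}$ and truncates them where they are too large.

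However, truncation destroys the divergence condition. The standard repair uses the operator of Bogovski\u{\i} \cite{Bog}, which needs some regularity of the boundary and some control of the domain at infinity. On a general domain the divergence has no bounded right inverse.

The problem arose in the theory of the Navier--Stokes equations. Hopf \cite{Hopf} constructed weak solutions on arbitrary domains using test functions from $\D$, while Lions \cite{Lions} used test functions from $H^1_{0,\sigma}\cap L^d$. Masuda \cite{Masuda} based his uniqueness theory on the second definition, and observed that the two agree whenever
\begin{equation}\label{masuda}
\D(\Omega)\quad\mbox{is dense in}\quad H^1_{0,\sigma}(\Omega)\cap L^d(\Omega).
\end{equation}
This follows from the Sobolev embedding if $d\le4$, and he verified it for $\R^d$ and for bounded star-shaped domains. Smooth bounded domains were treated by Giga \cite{Giga} and smooth exterior domains by Kozono \& Sohr \cite{KS}; see Galdi \cite[Section III.6]{Galdi} for Lipschitz boundaries.

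The same issue, with other exponents, occurs for equations with nonlinear damping, and there it is already non-trivial when $d=3$. For this reason Fefferman, Hajduk, \& Robinson \cite{FHR} constructed simultaneous approximations on smooth bounded domains, by smoothing with the Stokes semigroup and then truncating the eigenfunction expansion. Recently Khan, Gautam, \& Mohan \cite{KGM} used the Stokes resolvent to treat unbounded domains of uniform $C^{1,1}$ type. Both methods depend on $L^r$ estimates for the Stokes operator. To our knowledge \eqref{masuda} has remained open for general domains.

We prove \eqref{masuda} for every domain, and give a complete answer to \eqref{question}:
$$
\mbox{\eqref{question} holds for every domain in }\R^d\qquad\Longleftrightarrow\qquad r\ge q\quad\mbox{or}\quad r\le\frac d{d-1}.
$$
Since our spaces are defined as closures, this is a different question from whether $W^{1,q}_{0,\sigma}$ contains every divergence-free element of $W^{1,q}_0$ (see Heywood \cite{Heywood} or Del Nin \& Wu \cite{DW}). In particular, the result applies to the unbounded domains for which that property fails.

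In place of Bogovski\u{\i}'s operator we use the following fact, in which no domain appears. If $|v|\le h$ with $h\in W^{1,q}$ and $\dv v\in L^q$, then there is a $W^{1,q}$ field $\psi$ with the same divergence as $v$ and with $|\psi|\le Ch$. This pointwise bound takes care of both the boundary condition and the Lebesgue norm.

We prove this in Section \ref{sec-div} and deduce the approximation theorem in Section \ref{sec-approx}. Section \ref{sec-example} contains the counterexample for $d/(d-1)<r<q$, and in Section \ref{sec-CBF} we apply our results to the convective Brinkman--Forchheimer (CBF) equations.

\section{The divergence equation with a pointwise bound}\label{sec-div}

The aim of this section is to prove the following theorem. Divergences are taken in the sense of distributions on $\R^d$, and $\|\cdot\|_s$ is the norm in $L^s(\R^d)$.

\begin{theorem}\label{thm-div}
Let $1<q<\infty$. Suppose that $h\in W^{1,q}(\R^d)$ has compact support, and that $v$ is a measurable vector field with $|v|\le h$ and $\dv v\in L^q(\R^d)$. Then there exists $\psi\in[W^{1,q}(\R^d)]^d$ such that
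$$
\dv\psi=\dv v,\qquad|\psi|\le Ch,\qquad\mbox{and}\qquad\|\nabla\psi\|_q\le C\big(\|\dv v\|_q+\|\nabla h\|_q\big),
$$
where $C$ depends only on $d$ and $q$.
\end{theorem}

We will split $\dv v$ into simple pieces, smooth a field associated with each piece, and truncate the result where it should vanish. Truncation changes the divergence, but we make this error small and then iterate. Two ingredients come from the work of Bourgain \& Brezis \cite{BB1,BB2} on bounded solutions in the critical case $q=d$: the iteration of an approximate solution, and the observation that only the $i$th derivative of the error in the $i$th component has to be small.

We fix a parameter $\eta\in(0,1)$, which will measure this error. In this section $C$ denotes constants that depend only on $d$ and $q$, and $a\lesssim b$ means $a\le Cb$. Any further dependence is shown by a subscript, as in $C_\eta$. Cubes are closed, $\ell_Q$ is the side length of $Q$, and $3Q$ is its concentric triple. The standard facts that we use about maximal functions, singular integrals, and Whitney cubes can be found in Stein \cite{Stein}.

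\subsection{Majorants and their potentials}

Let $P_t$ be the Poisson semigroup on $\R^d$, $M$ the Hardy--Littlewood maximal operator, and $\mathcal R$ the vector of Riesz transforms. Define $\Lambda>1$ by $\Lambda^{1/q-1}=\eta$, and set
$$
M_ig(x):=\sup_{t>0,\ |s|\le\Lambda t}\ \fint_{B(x+se_i,t)}|g|,\qquad Sg:=Mg+|\mathcal Rg|+\Lambda^{-1/q}\sum_{i=1}^dM_ig.
$$
(Shifted maximal functions are also used by Bousquet et al.\ \cite{BRWY} in their extension of \cite{BB2}.)

By the Vitali covering lemma, for $g\in L^1$ there are disjoint balls $B(c_j,t_j)$, on each of which the average of $|g|$ exceeds $\lambda$, such that the sets
$$
B(c_j,3t_j)+[-2\Lambda t_j,2\Lambda t_j]e_i
$$
cover $\{M_ig>\lambda\}$. So $M_i$ is of weak type $(1,1)$ with constant $C\Lambda$, and interpolation with $L^\infty$ gives $\|M_ig\|_q\lesssim\Lambda^{1/q}\|g\|_q$. It follows that $\|Sg\|_q\le K\|g\|_q$, where $K$ depends only on $d$ and $q$.

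We call $G$ a \emph{majorant} if $G=P_\delta F$ for some $\delta>0$ and some non-zero $0\le F\in L^q$, and
\begin{equation}\label{majorant}
SG\le2KG\qquad\mbox{on }\R^d.
\end{equation}
A majorant is smooth, bounded, and strictly positive, and any positive multiple of it is again a majorant. We construct majorants using the algorithm of Rubio de Francia \cite{RdF}.

\begin{lemma}\label{lem-majorant}
For every non-zero $0\le g\in C_c(\R^d)$ there is a majorant $G\ge g$ with $\|G\|_q\le2\|g\|_q$.
\end{lemma}

\begin{proof}
Set $F=\sum_{k\ge0}(2K)^{-k}S^kg$. Then $\|F\|_q\le2\|g\|_q$, and $SF\le2KF$ since $S$ is sublinear. As $S(P_\delta F)\le P_\delta(SF)$, each $P_\delta F$ is a majorant. Finally $F\ge g+Mg/2K$, so $F\ge g_1$ for some $g_1\in C_c(\R^d)$ with $g_1>g$ on $\supp g$. Since $P_\delta g_1\to g_1$ uniformly, we have $P_\delta F\ge g$ for small $\delta$.
\end{proof}

Given a majorant $G$, for $t\ge0$ we write
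$$
G_t:=P_tG\qquad\mbox{and}\qquad U_t:=\int_0^tG_s\,\d s.
$$
Since $P_\tau G\le MG\lesssim G$, the semigroup property gives
\begin{equation}\label{monotone}
G_t\lesssim G_s\qquad\mbox{for }0\le s\le t,
\end{equation}
and the form of the Poisson kernel shows that for $A\ge1$
\begin{equation}\label{harnack}
G_t(y)+\fint_{B(x,At)}G\le C_AG_t(x)\qquad\mbox{if }|x-y|\le At.
\end{equation}
These two estimates yield
\begin{gather}
tG_t\lesssim U_t\lesssim tG,\qquad U_{At}\le C_AU_t,\label{size}\\
\int_{B(x,t)}\frac{G(y)}{|x-y|^{d-1}}\,\d y\lesssim\sum_{k\ge0}2^{-k}t\,G_{2^{-k}t}(x)\lesssim U_t(x),\label{riesz}\\
U_t(x)\le U_s(x)+C_AU_t(y)\qquad\mbox{if }s\le t\mbox{ and }|x-y|\le As.\label{transfer}
\end{gather}
Moreover $\nabla(U_t-U_s)=\pm(P_t-P_s)\mathcal RG$, so by \eqref{majorant} and \eqref{monotone}
\begin{equation}\label{gradient}
|\nabla(U_t-U_s)|\lesssim G_s\quad\mbox{for }0\le s\le t;\qquad\mbox{in particular}\quad|\nabla U_t|\lesssim G.
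\end{equation}

Until the end of Section \ref{sb-cube}, $G$ is an arbitrary majorant. The operators $M_i$ are needed only for the next lemma, which provides cutoff functions that vary slowly in one direction.

\begin{lemma}\label{lem-cutoff}
There exists $\sigma>0$, depending only on $d$, $q$, and $\eta$, such that for every $t>0$ and $1\le i\le d$ there is a Lipschitz function $\omega_i\colon\R^d\to[0,1]$ with
\begin{itemize}
\item[{\rm(i)}] $\omega_i=0$ on $\{U_t\ge1\}$ and $\omega_i=1$ on $\{tG\le\sigma\}$; and
\item[{\rm(ii)}] $|\partial_i\omega_i|\lesssim\eta G$ and $|\nabla\omega_i|\le C_\eta G$.
\end{itemize}
\end{lemma}

\begin{proof}
Define a norm and a distance by
$$
|z|_*:=\max\big(|z_i|/\Lambda,\ |z-z_ie_i|\big)\qquad\mbox{and}\qquad D(x,y):=\inf_\gamma\int G(\gamma)|\dot\gamma|_*,
$$
where $\gamma$ runs over Lipschitz curves from $x$ to $y$.

Suppose that $|z-x|_*=s>0$ and let $c=z+(x_i-z_i)e_i$. Then $|c-x|\le s$, so $G_s(x)\lesssim G$ on $B(c,s)$ by \eqref{harnack} and \eqref{monotone}. Since $|x_i-z_i|\le\Lambda s$, we obtain
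$$
G_s(x)\lesssim M_iG(z)\lesssim\Lambda^{1/q}G(z).
$$
Along a curve from $x$ to $y$ the function $s=|\gamma-x|_*$ satisfies $|\dot s|\le|\dot\gamma|_*$. Integrating $G_s(x)\dot s$ along the curve therefore gives
\begin{equation}\label{length}
U_s(x)\le C_0\Lambda^{1/q}D(x,y),\qquad\mbox{where }s=|y-x|_*
\end{equation}
and $C_0$ depends only on $d$ and $q$.

Now suppose that $U_t(x)\ge1$ and $tG(y)\le\sigma$. Since $|x-y|\le2\Lambda s$, we have $G_\tau(x)\le C_\eta G(y)$ for all $\tau\ge s$. Hence $U_s(x)\ge1-C_\eta\sigma\ge1/2$ if $\sigma$ is small enough. By \eqref{length}, the function
$$
\omega_i(y):=\min\Big(1,\ 2C_0\Lambda^{1/q}\inf_{\{x:\,U_t(x)\ge1\}}D(x,y)\Big)
$$
satisfies (i) [we take $\inf\emptyset=\infty$]. It also satisfies $|\partial_j\omega_i|\le2C_0\Lambda^{1/q}|e_j|_*G$, which gives (ii) because $\Lambda^{1/q}|e_i|_*=\eta$.
\end{proof}

\subsection{Solutions on a cube}\label{sb-cube}

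We will keep track of supports using the sets on which $U_\ell$ is bounded. We first solve the divergence equation within such a set, with no claim of regularity, by transporting mass along line segments.

\begin{lemma}\label{lem-segments}
Let $Q$ be a cube of side $\ell$ and let $\tau>0$. Suppose that $f\in L^\infty$ has integral zero and vanishes outside $Q\cap\{U_\ell\le\tau\}$. Then there is a field $v$ that vanishes outside $Q\cap\{U_\ell\le C\tau\}$, with
$$
\dv v=f\qquad\mbox{and}\qquad|v(x)|\lesssim\int\frac{|f(y)|}{|x-y|^{d-1}}\,\d y.
$$
\end{lemma}

\begin{proof}
For $y\in Q$ and $g\ge0$, polar coordinates about $y$ give
\begin{equation}\label{polar}
\fint_Q\Big(\int_{[y,z]}g\,\d s\Big)\d z\lesssim\int_Q\frac{g(x)}{|x-y|^{d-1}}\,\d x.
\end{equation}
If $g=G$ and $U_\ell(y)\le\tau$ then the right-hand side is at most $C\tau$, by \eqref{riesz} and \eqref{size}. So for a suitable $C$ the set
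$$
Z_y:=\Big\{z\in Q:\ \int_{[y,z]}G\,\d s\le C\tau\Big\}
$$
has measure at least $\frac34|Q|$. By \eqref{gradient}, $U_\ell\lesssim\tau$ on $[y,z]$ whenever $z\in Z_y$.

We can assume that $m:=\int f^+=\int f^->0$. Define a vector measure $v$ by
$$
\<v,\Phi\>:=\frac1m\iint f^+(y)f^-(y')\fint_{Z_y\cap Z_{y'}}\Big(\int_{y\to z\to y'}\Phi\cdot\d x\Big)\d z\,\d y\,\d y',
$$
where the innermost integral is along the two segments. Then $\<v,\nabla p\>=-\int fp$ for smooth $p$, and $v$ has the stated support. Since $|Z_y\cap Z_{y'}|\ge\frac12|Q|$, the pointwise bound on $v$ follows from \eqref{polar} with $g=|\Phi|$.
\end{proof}

Next we smooth and truncate such a field. This is the key step in the proof.

\begin{lemma}\label{lem-smooth}
Let $Q$ be a cube of side $\ell$. Suppose that $v$ vanishes outside $Q\cap\{U_\ell\le1\}$, with $|v|\le\ell$ and $|\dv v|\le1$. Then there is a field $\psi\in W^{1,q}$ that vanishes outside $3Q\cap\{U_\ell\le C\}$, with
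$$
|\psi|\lesssim\ell,\qquad|\dv\psi-\dv v|\lesssim\eta\ell G,\qquad\mbox{and}\qquad|\nabla\psi|\le C_\eta(\ell G+F),
$$
where $F\ge0$ vanishes outside $3Q$ and $\fint_{3Q}F^{2q}\le1$.
\end{lemma}

\begin{proof}
Write $f=\dv v$. For $0<t\le\ell$ let $\varrho_t$ be a standard radial mollifier supported in $B(0,t)$, let $\Gamma$ be the fundamental solution of the Laplacian, and set
$$
b:=\varrho_t*v\qquad\mbox{and}\qquad a:=(\nabla\Gamma-\varrho_t*\nabla\Gamma)*f.
$$
By Newton's theorem the second kernel is supported in $B(0,t)$ and bounded by $|\nabla\Gamma|$. Thus $a$ and $b$ are supported in $3Q$, $\dv(a+b)=f$, and
$$
|a|\lesssim t,\qquad\|\nabla a\|_{2q}\lesssim|Q|^{1/2q},\qquad|b|\le\ell,\qquad|\nabla b|\lesssim\ell/t,
$$
using the Calder\'on--Zygmund inequality for $\nabla a$.

By \eqref{transfer} we have $U_\ell\le U_t+C_1$ on $\supp b$, where $C_1$ depends only on $d$. Let $\omega=\min(1,(C_1+2-U_\ell)^+)$, so that $\omega f=f$ and $|\nabla\omega|\lesssim G$. With $\omega_i$ from Lemma \ref{lem-cutoff} we define
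$$
\psi^t:=\omega a+\sum_{i=1}^d\omega_ib_ie_i.
$$
This field vanishes outside $3Q\cap\{U_\ell\le C_1+2\}$, it is bounded by $C\ell$, and
\begin{equation}\label{gradpsit}
|\nabla\psi^t|\le|\nabla a|+C\ell/t+C_\eta\ell G.
\end{equation}
Its divergence satisfies
$$
\dv\psi^t-f=a\cdot\nabla\omega+\sum_ib_i\partial_i\omega_i+\sum_i(\omega_i-\omega)\partial_ib_i.
$$
At a point of $\supp b$ where $tG\le\sigma$ we have $\omega_i=1$ for every $i$; hence $U_t<1$, and so $\omega=1$ too. The last sum vanishes at such points, and therefore
$$
|\dv\psi^t-f|\lesssim tG+\eta\ell G+\frac\ell t\,1_{\{tG>\sigma\}}.
$$

To make the last term small we average over many scales. Take $N=\lceil1/\sigma\eta\rceil$ and $t_k=2^{-k}\eta\ell$, and set $\psi=N^{-1}\sum_{k=1}^N\psi^{t_k}$. Summing a geometric series gives
$$
\frac1N\sum_{k=1}^N\frac1{t_k}1_{\{1/t_k<G/\sigma\}}\le\frac{2G}{\sigma N}\le2\eta G,
$$
which proves the estimate on the divergence. The gradient bound follows from \eqref{gradpsit}, since $\ell/t_k\le C_\eta$.
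\end{proof}

A Calder\'on--Zygmund decomposition now allows us to treat any right-hand side that is dominated by $G$.

\begin{proposition}\label{prop-cube}
Let $Q_0$ be a cube of side $\ell$. Suppose that $f$ has integral zero, vanishes outside $Q_0\cap\{U_\ell\le1\}$, and satisfies $|f|\le G$. Then $f=\dv(\psi+v')$, where $\psi\in W^{1,q}$ and $v'$ vanish outside a set $A=3Q_0\cap\{U_\ell\le C\}$ and
$$
|\psi|\lesssim1,\qquad\|\nabla\psi\|_q\le C_\eta\|G\|_{L^q(A)},\qquad|v'|\lesssim\eta,\qquad|\dv v'|\lesssim\eta G.
$$
\end{proposition}

\begin{proof}
Assume that $f\neq0$ and write $\lambda_Q=\fint_Q|f|$. We generate a family $\mathcal S$ of dyadic subcubes of $Q_0$, starting from $Q_0$ itself: the children of $Q\in\mathcal S$ are the maximal dyadic cubes $Q'\subset Q$ with $\lambda_{Q'}>2\lambda_Q$. There are only finitely many generations, since $f$ is bounded. Let $E_Q$ be the part of $Q$ not covered by its children. Up to null sets the $E_Q$ partition $Q_0$, and
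$$
|E_Q|\ge\tfrac12|Q|,\qquad|f|\le2\lambda_Q\mbox{ on }E_Q,\qquad\lambda_{Q'}\le2^{d+1}\lambda_Q.
$$

Every $Q\in\mathcal S$ contains a point at which $U_\ell\le1$. So \eqref{harnack}, \eqref{size}, and \eqref{transfer} give
\begin{equation}\label{inherit}
\ell_Q\fint_QG\lesssim1\qquad\mbox{and}\qquad U_\ell\le U_{\ell_Q}+C\quad\mbox{on }3Q.
\end{equation}
The set $N_Q=\{x\in Q:\ G(x)\le2\fint_QG\}$ has measure at least $\frac12|Q|$, and $U_\ell\lesssim1$ on $N_Q$ by \eqref{size} and \eqref{inherit}. Put
$$
a_Q:=\frac{1_{N_Q}}{|N_Q|}\int_Qf\qquad\mbox{and}\qquad f_Q:=f1_{E_Q}-a_Q+\sum_{Q'\text{ child of }Q}a_{Q'}.
$$
Since $a_{Q_0}=0$ we have $f=\sum_{\mathcal S}f_Q$. Each $f_Q$ has integral zero, is bounded by $C\lambda_Q$, and vanishes outside $Q\cap\{U_{\ell_Q}\le C\}$.

Lemma \ref{lem-segments} gives $f_Q=\dv v_Q$ with $|v_Q|\lesssim\lambda_Q\ell_Q$. We apply Lemma \ref{lem-smooth} to $v_Q/(C\lambda_Q)$, using the majorant $G/C$, and obtain fields $\psi_Q$ with
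$$
|\psi_Q|\lesssim\lambda_Q\ell_Q,\quad|\dv\psi_Q-f_Q|\lesssim\eta\lambda_Q\ell_QG,\quad|\nabla\psi_Q|\le C_\eta\lambda_Q(\ell_QG+F_Q).
$$
By \eqref{inherit}, $\psi_Q$ and $f_Q$ vanish outside $3Q\cap A$ if the constant in the definition of $A$ is large enough. For $x\in A$, \eqref{harnack} and \eqref{riesz} yield
$$
\sum_{Q\in\mathcal S:\ x\in3Q}\lambda_Q\ell_Q\lesssim\sum_{k\ge0}2^{-k}\ell\,G_{2^{-k}\ell}(x)\lesssim U_\ell(x)\lesssim1,
$$
and so
\begin{gather*}
\sum|\psi_Q|\lesssim1,\qquad\sum|\dv\psi_Q-f_Q|\lesssim\eta G1_A,\\
\sum|\nabla\psi_Q|\le C_\eta\Big(G1_A+\sum\lambda_QF_Q\Big).
\end{gather*}
We estimate the last sum by duality. Let $s=(2q)'$, so that $s<q'$. For $0\le g\in L^{q'}$,
$$
\sum\lambda_Q\int F_Qg\lesssim\sum\lambda_Q|E_Q|\Big(\fint_{3Q}g^s\Big)^{1/s}\lesssim\int(Mf)\big(M(g^s)\big)^{1/s}\lesssim\|f\|_q\|g\|_{q'}.
$$
Since $\|f\|_q\le\|G\|_{L^q(A)}$, the series $\psi=\sum\psi_Q$ converges in $W^{1,q}$ and satisfies the required bounds.

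The remainder $f'=f-\dv\psi$ has integral zero and $|f'|\lesssim\eta G1_A$. Lemma \ref{lem-segments} on $3Q_0$, together with \eqref{size} and \eqref{riesz}, gives $f'=\dv v'$, where $v'$ vanishes outside $3Q_0\cap\{U_\ell\le C\}$ and $|v'|\lesssim\eta U_\ell$. Thus $|v'|\lesssim\eta$, and it only remains to enlarge the constant in the definition of $A$.
\end{proof}

\subsection{From cubes to the whole space}

We localise to cubes using the level sets of a potential. This deals with the case in which $h$ is of size one on the support of $v$.

\begin{proposition}\label{prop-level}
Let $v$ and $\chi$ be smooth and compactly supported, with $|v|\le1$ and $\chi=1$ on $\supp v$. Set $E=\|\dv v\|_q+\|\nabla\chi\|_q$. Then $\dv v=\dv(\psi+v')$, where $\psi\in W^{1,q}$ and $v'$ vanish outside $\{\chi\ge1/2\}$ and
$$
|\psi|\lesssim1,\qquad\|\nabla\psi\|_q\le C_\eta E,\qquad|v'|\lesssim\eta,\qquad\|\dv v'\|_q\lesssim\eta E.
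$$
\end{proposition}

\begin{proof}
Assume that $v\ne0$, and use Lemma \ref{lem-majorant} to find a majorant $G\ge|\dv v|+|\nabla\chi|$ with $\|G\|_q\le2E$. The usual potential estimate for a function in terms of its gradient, combined with \eqref{riesz}, shows that
\begin{equation}\label{oscchi}
|\chi(x)-\chi(y)|\lesssim U_t(x)+U_t(y)\qquad\mbox{if }|x-y|\le t.
\end{equation}
In the same way, if we fix $R>{\rm diam}(\supp\chi)$ then $1=\chi\lesssim U_R$ on $\supp v$. So $U_R\ge4\eps$ on $\supp v$ if $\eps\in(0,1)$ is small enough. We will choose $\eps$ below, depending only on $d$ and $q$; until then no constant depends on $\eps$.

Take $0\le\zeta\in C_c^\infty(-1,1)$ with $\sum_{m\in\Z}\zeta(\cdot-m)=1$, and set $v_m=\zeta(U_R/\eps-m)v$. Only finitely many $v_m$ are non-zero, and these have $m\ge4$. Fix such an $m$. On the open set $O=\{U_R>(m-2)\eps\}$ define $\rho(x)\in(0,R)$ by
$$
U_R(x)-U_{\rho(x)}(x)=(m-2)\eps,
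$$
and set $\rho=0$ elsewhere. This function is continuous. Since $\partial_tU_t=G_t$, the implicit function theorem and \eqref{gradient} give $|\nabla\rho|\lesssim1$ on $O$. So $\rho$ is Lipschitz on $\R^d$, with a constant that depends only on $d$ and $q$.

We now make a Whitney decomposition of $O$. For a small constant $\kappa=\kappa(d,q)$ take the maximal dyadic cubes whose side is at most $\kappa$ times the infimum of $\rho$ over the cube, and double them. The resulting cubes $Q$ satisfy
$$
\ell_Q\le\rho\lesssim\ell_Q\qquad\mbox{on }3Q,
$$
the cubes $3Q$ have bounded overlap, and there is a partition of unity $(\theta_Q)$ on $O$ with $\supp\theta_Q\subset Q$ and $|\nabla\theta_Q|\lesssim1/\ell_Q$. We keep the finitely many $Q$ that meet $\supp v_m$, and set
$$
f_{m,Q}:=\dv(\theta_Qv_m),\qquad\mbox{so that}\qquad\dv v=\sum_{m,Q}f_{m,Q}.
$$

On $\supp v_m$ we have $\eps\le U_\rho\le3\eps$. On $Q\cap\supp v_m$ it follows that $U_{\ell_Q}\le3\eps$ and, by \eqref{size}, that $1/\ell_Q\lesssim G/\eps$. Together with \eqref{gradient} this gives $|f_{m,Q}|\lesssim G/\eps$. We can therefore apply Proposition \ref{prop-cube} to $f_{m,Q}/C$ with the majorant $G/3\eps$. We obtain $f_{m,Q}=\dv(\psi_{m,Q}+v'_{m,Q})$, where both fields vanish outside
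$$
A_{m,Q}=3Q\cap\{U_{\ell_Q}\le C\eps\}.
$$

Take $x\in A_{m,Q}$ and $y\in Q\cap\supp v_m$, and write $\ell=\ell_Q$. By \eqref{oscchi} and \eqref{size} we have $|\chi(x)-1|\lesssim\eps$, and we fix $\eps$ so that this implies $\chi(x)\ge1/2$. Applying \eqref{gradient} to $U_R-U_\ell$ and using \eqref{harnack}, we also have
$$
|U_R(x)-U_R(y)|\le U_\ell(x)+U_\ell(y)+C\ell G_\ell(y)\lesssim\eps.
$$
Hence $|U_R(x)/\eps-m|\lesssim1$, and only boundedly many $m$ are possible for a given $x$. So the sets $A_{m,Q}$ have bounded overlap as both $m$ and $Q$ vary, and the sums $\psi=\sum\psi_{m,Q}$ and $v'=\sum v'_{m,Q}$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-div}]
Let $E=\|\dv v\|_q+\|\nabla h\|_q$. We claim that $\dv v=\dv(\psi+v')$ with
\begin{equation}\label{onestep}
|\psi|\lesssim h,\qquad\|\nabla\psi\|_q\lesssim E,\qquad|v'|\le h/2,\qquad\|\dv v'\|_q\le E/4.
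\end{equation}

Suppose first that $v$ and $h$ are smooth. Choose $0\le\xi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\Z}\xi(2^{-j}s)=1$ for $s>0$, and $\tilde\xi\in C_c^\infty(\frac14,4)$ equal to one on $[\frac12,2]$. We apply Proposition \ref{prop-level} to
$$
v_j=2^{-j-1}\xi(2^{-j}h)v\qquad\mbox{and}\qquad\chi_j=\tilde\xi(2^{-j}h).
$$
The resulting fields $\psi_j$ and $v_j'$ are supported in the sets $H_j=\{2^{j-2}<h<2^{j+2}\}$, which have bounded overlap, and
$$
2^j\big(\|\dv v_j\|_q+\|\nabla\chi_j\|_q\big)\lesssim\|\dv v\|_{L^q(H_j)}+\|\nabla h\|_{L^q(H_j)}.
$$
So $\psi=\sum2^{j+1}\psi_j$ and $v'=\sum2^{j+1}v'_j$ satisfy $\dv(\psi+v')=\dv v$ and
$$
|\psi|\lesssim h,\qquad\|\nabla\psi\|_q\le C_\eta E,\qquad|v'|\lesssim\eta h,\qquad\|\dv v'\|_q\lesssim\eta E.
$$
Fixing $\eta$ sufficiently small, depending only on $d$ and $q$, we obtain \eqref{onestep}.

In general we mollify $v$ and $h$, which preserves $|v|\le h$ and does not increase $E$. The corresponding fields $\psi$ and $v'$ are bounded in $W^{1,q}$ and $L^q$ respectively, and \eqref{onestep} passes to their weak limits.

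Finally we iterate, starting from $v^{(0)}=v$. Applying \eqref{onestep} to the pair $(v^{(k)},2^{-k}h)$ produces $\psi^{(k)}$ and $v^{(k+1)}$, and the quantities $E_k=\|\dv v^{(k)}\|_q+2^{-k}\|\nabla h\|_q$ satisfy $E_{k+1}\le\frac34E_k$. The field $\sum_k\psi^{(k)}$ has all the properties in the statement.
\end{proof}

\section{Simultaneous approximation on arbitrary domains}\label{sec-approx}

We now return to a domain $\Omega$, extending all functions by zero. We write
$$
\|u\|_X:=\|u\|_{W^{1,q}}+\|u\|_{L^r},\qquad1<q<\infty,\quad1\le r<\infty,
$$
and $d'=d/(d-1)$. We first show that it is enough to find approximations whose divergence is small in $L^1$. The proof uses the duality between flows and cuts (cf.\ Strang \cite{Strang}) to produce a field to which Theorem \ref{thm-div} applies.

\begin{proposition}\label{prop-criterion}
Suppose that $w_j\in[C_c^\infty(\Omega)]^d$, with $\|w_j-u\|_X\to0$ and $\|\dv w_j\|_1\to0$. Then $u$ is a limit in $X$ of elements of $\D(\Omega)$.
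\end{proposition}

\begin{proof}
Note that $\dv u=0$. Given $\eps>0$, fix $w=w_k$ with $\|w-u\|_X<\eps$ and put $f=\dv w$. Choose a smooth bounded connected open set $O$ with $\supp w\subset O\Subset\Omega$, a function $0\le\theta\in C_c^\infty(\Omega)$ equal to one on $O$, and $\delta>0$ with $\delta\|\theta\|_X<\eps$. We claim that if $j$ is large enough then $h:=|w-w_j|+\delta\theta$ satisfies
\begin{equation}\label{cut}
\Big|\int fp\Big|\le\int h|\nabla p|\qquad\mbox{for every }p\in C^\infty(\R^d).
\end{equation}

Since $\int f=0$ we can assume that $\int_Op=0$. Then $\|p\|_{L^{d'}(O)}\le C_Oa$, where $a=\|\nabla p\|_{L^1(O)}$, and we can assume that $a>0$. For $N>0$ let $\tilde p=\max(-Na,\min(p,Na))$, so that
$$
\int_O|p-\tilde p|\le(Na)^{1-d'}\int_O|p|^{d'}\le C_O^{d'}N^{1-d'}a.
$$
We write $p=\tilde p+(p-\tilde p)$ and use $f=\dv(w-w_j)+\dv w_j$ in the first of the resulting integrals. This gives
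$$
\Big|\int fp\Big|\le\int|w-w_j||\nabla p|+\Big(N\|\dv w_j\|_1+C_O^{d'}N^{1-d'}\|f\|_\infty\Big)a.
$$
The bracket does not depend on $p$, and is at most $\delta$ if we take first $N$ and then $j$ sufficiently large. This proves \eqref{cut}, and we can also ensure that $\|w_j-u\|_X<\eps$.

By \eqref{cut} the map $h\nabla p\mapsto-\int fp$ is a well-defined linear functional of norm at most one on a subspace of $[L^1(\R^d)]^d$. By the Hahn--Banach Theorem it is represented by a field $g$ with $|g|\le1$. Thus $v=hg$ satisfies $|v|\le h$ and $\dv v=f$.

Theorem \ref{thm-div} now provides a field $\psi$ with $\dv\psi=f$ and $|\psi|\le Ch$. In particular $\psi$ has compact support in $\Omega$, and
$$
\|\psi\|_X\le C\big(\|\dv(w-u)\|_q+\|h\|_X\big)\le C\eps.
$$
So $w-\psi$ is divergence free, compactly supported in $\Omega$, and within $C\eps$ of $u$ in $X$. Mollifying it completes the proof.
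\end{proof}

We can now prove our main result. Note that it only requires $u\in L^r$, rather than $u\in L^r_\sigma$.

\begin{theorem}\label{thm-main}
Let $\Omega$ be any domain in $\R^d$, $d\ge2$, and let $1<q<\infty$. If $q\le r<\infty$ or $1\le r\le d'$ then $\D(\Omega)$ is dense in $W^{1,q}_{0,\sigma}(\Omega)\cap L^r(\Omega)$.
\end{theorem}

\begin{proof}
Take $u$ in this space and $\varphi_j\in\D(\Omega)$ with $\varphi_j\to u$ in $W^{1,q}$. We construct fields $w_j$ as in Proposition \ref{prop-criterion}. It is enough for them to have compact support in $\Omega$, since we can then mollify.

Suppose that $r\ge q$. Let $m=|u|+1$ and define $w_j$ by truncating each component,
$$
(w_j)_i:=\max\big(-m,\min((\varphi_j)_i,m)\big).
$$
Then $w_j$ has compact support in $\Omega$, and
$$
|w_j-u|\le|\varphi_j-u|,\qquad|w_j|\le\sqrt d\,m,\qquad|\nabla w_j|\le C(|\nabla\varphi_j|+|\nabla u|).
$$
Moreover $w_j=\varphi_j$ outside $E_j=\{|\varphi_j-u|>1\}$, so their gradients agree almost everywhere outside $E_j$, and $|E_j|\to0$. Therefore $w_j\to u$ in $L^q$, and
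\begin{align*}
\|\nabla(w_j-u)\|_q&\le C\|\nabla(\varphi_j-u)\|_q+C\|\nabla u\|_{L^q(E_j)}\to0,\\
\|w_j-u\|_r^r&\le\|\varphi_j-u\|_q^q+C\int_{E_j}(|u|+1)^r\to0,\\
\|\dv w_j\|_1&\le C|E_j|^{1/q'}\|\nabla w_j\|_q\to0.
\end{align*}

Now suppose that $r<q$ and $r\le d'$. Let $\theta_R=\theta(\cdot/R)$, where $\theta\in C_c^\infty(B(0,2))$ equals one on $B(0,1)$. As $R\to\infty$ we have $\theta_Ru\to u$ in $X$ and
$$
\|\dv(\theta_Ru)\|_1\le CR^{d-1-d/r}\|u\|_{L^r(|x|>R)}\to0.
$$
For fixed $R$ the fields $\theta_R\varphi_j$ are supported in a fixed ball and converge to $\theta_Ru$ in $W^{1,q}$, hence also in $L^r$ and in $W^{1,1}$. A diagonal sequence provides the $w_j$.
\end{proof}

Taking $q=2$ and $r=d$ we obtain \eqref{masuda}.

\begin{corollary}\label{cor-masuda}
For every domain $\Omega\subset\R^d$, $d\ge2$, the space $\D(\Omega)$ is dense in $H^1_{0,\sigma}(\Omega)\cap L^d(\Omega)$.
\end{corollary}

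For $d\ge3$ the Navier--Stokes nonlinearity satisfies
$$
\Big|\int(u\cdot\nabla)u\cdot\varphi\Big|\le C\|\nabla u\|_2^2\|\varphi\|_d.
$$
So Hopf's weak formulation extends by continuity to all test functions in $H^1_{0,\sigma}\cap L^d$, and the two definitions of a weak solution compared by Masuda \cite{Masuda} agree on every domain.

\section{Failure of approximation for the remaining exponents}\label{sec-example}

Our example is a wall with infinitely many openings, a variant of the aperture domain of Heywood \cite{Heywood}. Flux that passes through one opening can be returned through the others. Long pipes make this cheap in $W^{1,q}$, and small holes make it cheap in $L^r$, but it cannot be done cheaply in both norms.

\begin{theorem}\label{thm-example}
If $d\ge2$ and $d'<r<q<\infty$ then there is a domain $\Omega\subset\R^d$ for which $\D(\Omega)$ is not dense in $W^{1,q}_{0,\sigma}(\Omega)\cap L^r_\sigma(\Omega)$.
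\end{theorem}

\begin{proof}
In this proof constants can also depend on $r$, and we write $x=(x',x_d)$. For $k\ge1$ define radii $\delta_k$ and lengths $l_k$ by
$$
(\delta_k,l_k)=\begin{cases}(1,\,k^{q-1}),&k\mbox{ odd},\\(k^{-1/(d-1)},\,0),&k\mbox{ even}.\end{cases}
$$
Given centres $a_k\in\R^{d-1}$, to be chosen shortly, let $\Omega$ be the complement of
$$
\{x_d=0,\ |x'-a_k|\ge\delta_k\mbox{ for all }k\}\ \cup\ \bigcup_k\{|x'-a_k|=\delta_k,\ 0\le x_d\le l_k\}.
$$

Fix a smooth function $\phi$ with integral one and compact support in the unit ball of $\R^{d-1}$. Set $\rho_k(x_d)=\frac12\big(\delta_k^2+\dist(x_d,[0,l_k])^2\big)^{1/2}$ and
$$
z_k(x):=\rho_k^{1-d}\phi(y)\,(\rho_k'y,\,1),\qquad\mbox{where }y=(x'-a_k)/\rho_k.
$$
This is a Lipschitz divergence-free field with unit flux through every horizontal plane. It is supported in $\{|x'-a_k|\le\rho_k\}$, with $|z_k|\lesssim\rho_k^{1-d}$ and $|\nabla z_k|\lesssim\rho_k^{-d}$. Since $q>r>d'$ we have $\|z_k\|_X<\infty$, and
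\begin{equation}\label{costs}
\begin{aligned}
\|z_k\|_{W^{1,q}}^q&\lesssim l_k=k^{q-1}&&\mbox{for }k\mbox{ odd},\\
\|z_k\|_r^r&\lesssim\delta_k^{d-(d-1)r}\le k^{r-1}&&\mbox{for }k\mbox{ even}.
\end{aligned}
\end{equation}

Starting from $a_0=0$, we choose the centres so that $|a_k|\ge10(|a_{k-1}|+l_k+1)$ and so that the $X$ norm of $z_k$ outside $B_k=B((a_k,0),|a_k|/4)$ is at most $2^{-k}$. Then the balls $B_k$ are disjoint and $|a_j-a_k|\ge9(l_j+1)$ for $j\ne k$. It follows that $\Omega$ is a domain and that $\supp z_k\subset\Omega$ for every $k$. We will show that $u=z_1$ is a counterexample.

First, each $z_1-z_k$ is a limit in $X$ of elements of $\D(\Omega)$. To see this take $\theta\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. For large $R$ the divergence of $\theta(x_d/R)(z_1-z_k)$ is $O(R^{-d})$, vanishes outside the two cylinders $\{|x'|\le2R,\ R\le\pm x_d\le2R\}$, and has integral zero on each of them. These cylinders lie in $\Omega$, since $l_j\ge R$ implies that $|a_j|\ge10(R+1)$. We remove the divergence using Bogovski\u{\i}'s operator on each cylinder \cite[Section III.3]{Galdi}. By scaling, the correction is $O(R^{1-d+d/s})$ in $W^{1,s}$ for $s=q$ and $s=r$, and so tends to zero in $X$. It remains only to mollify.

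Now let $I$ be the set of odd integers in $[1,N]$, and put
$$
\Sigma=\sum_{k\in I}\frac1k\qquad\mbox{and}\qquad Z=\frac1\Sigma\sum_{k\in I}\frac{z_k}k.
$$
We have just shown that $u-Z\in W^{1,q}_{0,\sigma}$. Estimating separately the parts of $z_k$ and $\nabla z_k$ inside and outside $B_k$, we obtain from \eqref{costs}
$$
\|Z\|_{W^{1,q}}\lesssim\frac1\Sigma\Big(\sum_{k\in I}k^{-q}k^{q-1}\Big)^{1/q}+\frac1\Sigma=\Sigma^{1/q-1}+\Sigma^{-1}\to0\qquad\mbox{as }N\to\infty.
$$
Hence $u\in W^{1,q}_{0,\sigma}$. The same argument with even integers and the $L^r$ norm shows that $u\in L^r_\sigma$.

Finally, take any $\varphi\in\D(\Omega)$, and let $\Phi_k$ be the flux of $w=u-\varphi$ through the disc $\{|x'-a_k|<\delta_k,\ x_d=0\}$. Then $\sum_k\Phi_k=1$. For odd $k$ the flux through every cross-section of the pipe $T_k=\{|x'-a_k|<1,\ 0<x_d<l_k\}$ is $\Phi_k$, so
$$
|\Phi_k|\lesssim l_k^{-1/r}\|w\|_{L^r(T_k)}.
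$$
For even $k$ we use the trace and Poincar\'e inequalities on $B_k'=B((a_k,0),2\delta_k)$. Since $w$ vanishes on the wall, they give
$$
|\Phi_k|\lesssim\|\nabla w\|_{L^1(B_k')}\lesssim\delta_k^{d/q'}\|\nabla w\|_{L^q(B'_k)}.
$$
By H\"older's inequality
$$
1\lesssim\Big(\sum_kk^{-(q-1)/(r-1)}\Big)^{1/r'}\|w\|_r+\Big(\sum_kk^{-d'}\Big)^{1/q'}\|\nabla w\|_q.
$$
Both series converge, so $\|u-\varphi\|_X$ is bounded below independently of $\varphi$.
\end{proof}

\section{Application: the CBF equations on arbitrary domains}\label{sec-CBF}

We now use Theorem \ref{thm-main} to study
\begin{equation}\label{CBF}
\partial_tu-\mu\Delta u+(u\cdot\nabla)u+\beta|u|^{r-2}u+\nabla p=0,\qquad\dv u=0,\qquad u|_{\partial\Omega}=0,
\end{equation}
where $\mu>0$, $\beta\ge0$, and $4\le r<\infty$; the case $r=4$ is the critical one. In three dimensions the energy equality for weak solutions was proved for $r=4$ on the torus by Hajduk \& Robinson \cite{HR} and on smooth bounded domains in \cite{FHR}. It was obtained in \cite{KGM} for $r\ge4$ and $d\le3$, on the whole space and on domains of uniform $C^{1,1}$ type. Here $\Omega$ and $d\ge2$ are arbitrary.

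\subsection{Weak solutions}

We write $H=L^2_\sigma(\Omega)$ and $V=H^1_{0,\sigma}(\Omega)$, and use $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the inner product and norm in $L^2$.

\begin{definition}
A bounded function $u\colon[0,T]\to H$ is a \emph{weak solution} of \eqref{CBF} if $u\in L^2(0,T;V)\cap L^r(0,T;L^r)$ and
\begin{equation}\label{weak}
\<u(t)-u(0),\varphi\>=\int_0^tF(s)[\varphi]\,\d s\qquad\mbox{for all }\varphi\in\D(\Omega),\ t\in[0,T],
\end{equation}
where
$$
F[\varphi]=F_u[\varphi]:=-\mu\<\nabla u,\nabla\varphi\>+\int(u\cdot\nabla)\varphi\cdot u-\beta\int|u|^{r-2}u\cdot\varphi.
$$
\end{definition}

When $\beta=0$ and $r=4$ these are the weak solutions of the Navier--Stokes equations that lie in $L^4(0,T;L^4)$. In all cases $u\in L^4(0,T;L^4)$ by interpolation, and so
\begin{equation}\label{dual}
F\in L^2(0,T;V')+L^{r'}(0,T;L^{r'}).
\end{equation}
The next lemma is proved by the classical argument of Lions and Magenes (see Temam \cite[Chapter III]{Temam}, or \cite{KGM} for sums of spaces), once we know that the class of test functions can be enlarged.

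\begin{lemma}\label{lem-LM}
Let $u\colon[0,T]\to H$ be bounded and belong to $L^2(0,T;V)\cap L^r(0,T;L^r)$. If \eqref{weak} holds for some $F$ as in \eqref{dual}, then $u\in C([0,T];H)$ and
\begin{equation}\label{chain}
\|u(t)\|^2=\|u(0)\|^2+2\int_0^tF(s)[u(s)]\,\d s\qquad\mbox{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm-main}, \eqref{weak} holds for every $\varphi\in Y:=V\cap L^r$. Extend $u$ by even reflection and $F$ by odd reflection about $0$ and $T$, and let $u_\eps$ and $F_\eps$ be their mollifications in time. Then $u_\eps\in C^\infty([0,T];Y)$ and $\<u_\eps',\varphi\>=F_\eps[\varphi]$ for all $\varphi\in Y$. So \eqref{chain} holds for $u_\eps$ and $F_\eps$, and
$$
\frac\d{\d t}\|u_\eps-u_\delta\|^2=2(F_\eps-F_\delta)[u_\eps-u_\delta]\to0\qquad\mbox{in }L^1(0,T)\mbox{ as }\eps,\delta\to0.
$$
Since $u_\eps\to u$ in $L^2(0,T;H)$, it follows that $u_\eps$ converges in $C([0,T];H)$. The limit equals $u$ at every time, because \eqref{weak} makes $u$ weakly continuous. We obtain \eqref{chain} on letting $\eps\to0$.
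\end{proof}

\subsection{Energy equality and uniqueness}

\begin{theorem}\label{thm-CBF}
Let $\Omega$ be any domain in $\R^d$, $d\ge2$, and let $r\ge4$. Every weak solution of \eqref{CBF} belongs to $C([0,T];H)$ and satisfies
$$
\|u(t)\|^2+2\mu\int_0^t\|\nabla u\|^2\,\d s+2\beta\int_0^t\|u\|_r^r\,\d s=\|u(0)\|^2\qquad\mbox{for all }t\in[0,T].
$$
If $r>4$ and $\beta>0$, or if $r=4$ and $4\beta\mu\ge1$, then weak solutions are uniquely determined by their initial data.
\end{theorem}

\begin{proof}
For $m,w\in V\cap L^4$ we have
\begin{equation}\label{cancel}
\int(m\cdot\nabla)w\cdot w=0;
\end{equation}
this is clear if $m\in\D(\Omega)$, and follows in general from Theorem \ref{thm-main}. The continuity and the energy equality are now consequences of Lemma \ref{lem-LM}.

The lemma also justifies the usual uniqueness calculation. Let $u$ and $v$ be weak solutions, and set $w=u-v$ and $m=(u+v)/2$. Then
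$$
(|u|^{r-2}u-|v|^{r-2}v)\cdot w\ge\tfrac12(|u|^{r-2}+|v|^{r-2})|w|^2\ge|m|^{r-2}|w|^2,
$$
and so, using \eqref{cancel},
\begin{align*}
(F_u-F_v)[w]&\le-\mu\|\nabla w\|^2+\int(w\cdot\nabla)w\cdot m-\beta\int|m|^{r-2}|w|^2\\
&\le\int\Big(\frac{|m|^2}{4\mu}-\beta|m|^{r-2}\Big)|w|^2.
\end{align*}
Under either hypothesis the bracket is bounded above by a constant. Uniqueness follows by applying Lemma \ref{lem-LM} to $w$ and using Gronwall's inequality.
\end{proof}

\section{Conclusion}

Theorems \ref{thm-main} and \ref{thm-example} identify all the exponents for which \eqref{question} holds on every domain. These include $q=2$ and $r\ge2$, the cases needed for the weak formulations of the Navier--Stokes and CBF equations.

On regular domains the methods of \cite{FHR} and \cite{KGM} give something more, namely linear approximation operators that are bounded in both norms. Our construction is nonlinear, since the majorant $G$ and the cutoff functions depend on the field being approximated. We do not know for which domains simultaneous approximation can be achieved by linear operators that are uniformly bounded on both $H^1_{0,\sigma}$ and $L^r_\sigma$.

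\end{document}
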